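\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\lpi}{\underline{\pi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\WR}{\overline{R}_\gamma}

\title{A Short Proof of the Optimality of Quota Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver commits to a decision rule, and a sender with an unknown bias then selects an experiment from an unknown set. Bergemann, Gan, and Li proved that a quota rule minimizes the receiver's worst-case generalized regret. We prove their theorem, in full generality, by one direct comparison: no decision rule does better in the worst case than the quota rule that copies its action distribution at the least informative experiment. The local optimality lemma and the Wasserstein estimates of the original proof are not needed. The comparison also extends to mechanisms that ask the sender for her type.
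\end{abstract}

{\small\noindent\textbf{\textit{JEL---}} D47, D82, D83}

\newpage

\section{Introduction}

\subsection{Motivation}

Consider a funding agency (the \emph{receiver}, he) that relies on reviews designed by a program officer (the \emph{sender}, she). The officer cares about quality, but she also has a taste for funding more, or fewer, projects. The agency knows neither this taste nor which review procedures she is able to run. If it fixes the funding rate in advance, her taste no longer affects her choice, and she runs the procedure that serves the agency best. The price is that the rate cannot adapt to the procedure.

\citet{BGL}, henceforth BGL, show that this price is always worth paying. Their main result states that, under every criterion in a family containing max-min utility and min-max regret, the best \emph{quota rule} is optimal among all decision rules. This paper gives a simpler proof of that result.

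The idea is as follows. Take any decision rule, and let $q$ be the distribution of actions it produces under the least informative experiment $\lpi$. Give the sender one further experiment $\pi$. If the rule responds to $\pi$ with a distribution other than $q$, a suitably biased sender stays with $\lpi$. Either way the actions are distributed according to $q$, and the receiver learns no more than $\pi$ reveals. The quota rule with quota $q$ gives him the highest payoff compatible with these two restrictions. Since $\pi$ was arbitrary, that quota rule is at least as good in the worst case.

\subsection{Related Work}

The closest work is the proof of Theorem 1 in BGL, the only earlier proof we know of.\footnote{We use the numbering of the July 2026 arXiv version of BGL.} It has three stages.
\begin{enumerate}
\item Regret under quota rules is shown to be Lipschitz continuous, with experiments metrized by the Wasserstein distance (their Lemma 2). The worst-case experiments for the optimal quota $q^*_\gamma$ therefore form a nonempty compact set.
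\item By surrounding this set with small balls and perturbing the quota, they show that no quota improves strictly on $q^*_\gamma$ over the whole set (their Lemma 3).
\item A rule that beats $q^*_\gamma$ is refuted at an experiment taken from this set, with separate arguments according to whether the set is a singleton.
\end{enumerate}

The adversary described above is theirs. The two-element feasible set, the quota induced at $\lpi$, and the large bias all appear in their third stage. Our contribution is to notice that this adversary works at \emph{every} experiment, provided that a rule is compared with its own induced quota instead of with $q^*_\gamma$. There is then no special experiment to find. The second stage and the singleton distinction disappear, and so does the Lipschitz estimate that supported them. Topology is needed only to show that optimizers exist, and the usual compactness argument of optimal transport suffices for that. Our Proposition~\ref{prop:known} corresponds to their Lemma 1 and Proposition 2. We reprove it, and use no result of BGL without proof.

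The use of extremely biased agents to establish the max-min optimality of quotas goes back to \citet{Frankel}, in a model of delegation. Quotas also align incentives in \citet{JS} and \citet{CH}. \citet{GS} minimize regret against an agent who can hide feasible projects, and \citet{GL} screen for hidden choice sets when preferences are known and the objective is Bayesian. The description of experiments follows \citet{KG}, and generalized regret is due to \citet{ABB}.

\section{Model}

The model is that of BGL.

\subsection{Payoff Environment}

The action set $A$ and the state space $\Omega$ are finite, and the prior is $\rho\in\Delta\Omega$. The receiver's utility is $u(a,\omega)$, and $u(a,\mu)$ denotes its expectation under a belief $\mu$. The sender's utility is $u(a,\omega)+b(a)$, where $b\in\mathbb{R}^A$ is her \emph{bias}. An \emph{experiment}, or information structure, is a distribution $\pi\in\Delta(\Delta\Omega)$ of posteriors with mean $\rho$. The set $\Sigma$ of experiments carries the weak topology.

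A \emph{plan} is a Borel map $\beta:\Delta\Omega\to\Delta A$. Under the experiment $\pi$, its \emph{payoff} to the receiver and its \emph{action distribution} are, respectively,
\[
\int\sum_{a\in A}\beta(a|\mu)\,u(a,\mu)\dd\pi(\mu)
\qquad\text{and}\qquad
\int\beta(\mu)\dd\pi(\mu)\in\Delta A .
\]
A \emph{decision rule} is a Borel map $\alpha:\Sigma\times\Delta\Omega\to\Delta A$. Write $U(\alpha,\pi)$ and $q_\alpha(\pi)$ for the payoff and the action distribution of the plan $\alpha(\pi,\cdot)$ under $\pi$.

The receiver moves first and commits to $\alpha$. The sender then picks $\pi$ from her feasible set $\Pi\subseteq\Sigma$ to maximize her expected utility
\begin{equation}\label{eq:sender}
U(\alpha,\pi)+b\cdot q_\alpha(\pi).
\end{equation}
Let $U(\alpha,b,\Pi)$ be the receiver's resulting payoff. Ties are broken by an arbitrary rule, fixed throughout.\footnote{If \eqref{eq:sender} has no maximizer, the sender may pick any element of $\Pi$. This convention is immaterial: we rely on her optimizing only under quota rules and on sets with at most two elements, and there a maximizer exists.}

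\subsection{Robustness and Regret}

Write $\pi\succeq\pi'$ if $\pi$ dominates $\pi'$ in the order of \citet{Blackwell}. That is, some Markov kernel $G$ garbles the posterior $\mu$ of $\pi$ into a signal $\nu\sim G(\cdot|\mu)$ whose joint law with the state is that of the posterior of $\pi'$.

A least informative experiment $\lpi\in\Sigma$ is commonly known. A \emph{type} of the sender is a pair $(b,\Pi)$ in which $b\in\mathbb{R}^A$ is arbitrary and $\Pi$ is a compact set with
\[
\lpi\in\Pi\subseteq\{\pi\in\Sigma:\pi\succeq\lpi\}.
\]
The receiver does not know the type. If he did, his value would be $U^*(b,\Pi)=\sup_\alpha U(\alpha,b,\Pi)$. Given $\gamma\in[0,1)$, he chooses $\alpha$ to minimize the \emph{worst-case $\gamma$-generalized regret}
\begin{equation}\label{eq:regret}
\WR(\alpha)=\sup_{(b,\Pi)}\Big[\gamma\,U^*(b,\Pi)-(1-\gamma)\,U(\alpha,b,\Pi)\Big].
\end{equation}
Max-min utility is the case $\gamma=0$, and min-max regret is the case $\gamma=1/2$.

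\section{Quota Rules With a Known Sender}

For $q\in\Delta A$ and $\pi\in\Sigma$, let $W(q,\pi)$ be the supremum of the payoffs under $\pi$ of plans with action distribution $q$. The constant plan $q$ is one such plan. More information can only raise this value:
\begin{equation}\label{eq:blackwell}
W(q,\lpi)\le W(q,\pi)\qquad\text{whenever }\pi\succeq\lpi .
\end{equation}
Indeed, if $G$ garbles $\pi$ into $\lpi$, the plan $\mu\mapsto\int\beta(\nu)\,G(\mathrm{d}\nu|\mu)$ generates under $\pi$ the same joint law of state and action as the plan $\beta$ does under $\lpi$.

\begin{definition}[Quota Rules]
\,\\
A decision rule $\alpha_q$ is a \emph{quota rule} with quota $q\in\Delta A$ if $q_{\alpha_q}(\pi)=q$ and $U(\alpha_q,\pi)=W(q,\pi)$ for every $\pi\in\Sigma$.
\end{definition}

The following routine lemma is proved in the Appendix.

\begin{lemma}[Existence]\label{lem:exist}
\,\\
The function $W$ is upper semicontinuous on $\Delta A\times\Sigma$, and every quota has a quota rule.
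\end{lemma}

Let $u^*(\pi)=\int\max_a u(a,\mu)\dd\pi(\mu)$ be the value of $\pi$ to an unconstrained receiver. The integrand is continuous, and hence so is $u^*$.

\begin{proposition}[Payoffs Against a Given Type]\label{prop:known}
\,\\
For every quota $q$ and every type $(b,\Pi)$,
\[
U(\alpha_q,b,\Pi)=\max_{\pi\in\Pi}W(q,\pi)
\qquad\text{and}\qquad
U^*(b,\Pi)=\max_{\pi\in\Pi}u^*(\pi).
\]
\end{proposition}

\begin{proof}
Both maxima exist because $\Pi$ is compact and the maximands are upper semicontinuous. Under $\alpha_q$, the sender's objective \eqref{eq:sender} is $W(q,\pi)$ plus the constant $b\cdot q$. This gives the first formula.

No plan earns more than $u^*(\pi)$ under $\pi$, so $U^*(b,\Pi)\le\max_\Pi u^*$. Conversely, take $\pi\in\Pi$ and a plan that picks a best action at each posterior. If $p$ is its action distribution under $\pi$, then $U^*(b,\Pi)\ge U(\alpha_p,b,\Pi)\ge W(p,\pi)=u^*(\pi)$.
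\end{proof}

\section{Regret Minimizing Decision Rule}

\subsection{The Best Quota}

For $q\in\Delta A$, define
\[
r_\gamma(q)=\sup_{\pi\succeq\lpi}\Big[\gamma\,u^*(\pi)-(1-\gamma)\,W(q,\pi)\Big].
\]
As a supremum of lower semicontinuous functions, $r_\gamma$ is lower semicontinuous, so it attains its minimum on $\Delta A$. Let $q^*_\gamma$ be any minimizer. This is the optimal quota of BGL.

Given a type $(b,\Pi)$, let $\pi^*$ maximize $u^*$ on $\Pi$. By Proposition~\ref{prop:known}, $U^*(b,\Pi)=u^*(\pi^*)$ and $U(\alpha_q,b,\Pi)\ge W(q,\pi^*)$. Therefore
\begin{equation}\label{eq:upper}
\WR(\alpha_q)\le r_\gamma(q)\qquad\text{for every }q\in\Delta A .
\end{equation}

\subsection{Optimality Among All Decision Rules}

\begin{theorem}[Optimality of Quota Rules; BGL, Theorem 1]\label{thm:main}
\,\\
For every $\gamma\in[0,1)$ and every tie-breaking rule, the quota rule with quota $q^*_\gamma$ minimizes $\WR$ over all decision rules.
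\end{theorem}

The receiver cannot take $\lpi$ away from the sender, so any rule offers her the action distribution $q_\alpha(\lpi)$. The proof chooses a bias that makes her insist on it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a decision rule $\alpha$ and put $q=q_\alpha(\lpi)$. Take any $\pi\succeq\lpi$, let $d=q-q_\alpha(\pi)$, and consider the type
\[
\Pi=\{\lpi,\pi\},\qquad b=\lambda d .
\]
For large $\lambda$, every best response $\hat\pi$ of this type satisfies $q_\alpha(\hat\pi)=q$. If $d=0$, both experiments have this property. If $d\neq0$, the sender's gain from choosing $\lpi$ instead of $\pi$ is $U(\alpha,\lpi)-U(\alpha,\pi)+\lambda\,d\cdot d$, which is positive for large $\lambda$.

Fix such a $\lambda$. By the definition of $W$ and by \eqref{eq:blackwell},
\begin{equation}\label{eq:key}
U(\alpha,\hat\pi)\le W(q,\hat\pi)\le W(q,\pi).
\end{equation}
Also $U^*(b,\Pi)\ge u^*(\pi)$ by Proposition~\ref{prop:known}. Hence $\WR(\alpha)\ge\gamma\,u^*(\pi)-(1-\gamma)\,W(q,\pi)$. Taking the supremum over $\pi\succeq\lpi$, and then using the definition of $q^*_\gamma$ and \eqref{eq:upper}, we obtain
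\[
\WR(\alpha)\ \ge\ r_\gamma(q)\ \ge\ r_\gamma(q^*_\gamma)\ \ge\ \WR(\alpha_{q^*_\gamma}).\qedhere
\]
\end{proof}

\begin{remark}
The proof and \eqref{eq:upper} give $\WR(\alpha)\ge\WR(\alpha_q)$ for $q=q_\alpha(\lpi)$, a quota that does not depend on $\gamma$. Thus a single quota rule weakly improves on $\alpha$ for all $\gamma$ at once. Taking $\alpha=\alpha_q$ also shows that \eqref{eq:upper} is an equality.
\end{remark}

\section{General Mechanisms}

The proof of the main theorem is complete. We now show that the same comparison covers BGL's extension in which the sender reports her type.

A \emph{mechanism} assigns to each report $(b,\Pi)$ an experiment in $\Pi$ and a plan. Let $x(b,\Pi)$ and $p(b,\Pi)$ be the resulting payoff and action distribution. The sender can misstate her bias and conceal experiments, so the mechanism is \emph{incentive compatible} if
\[
x(b,\Pi)+b\cdot p(b,\Pi)\ \ge\ x(b',\Pi')+b\cdot p(b',\Pi')
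\]
for all types $(b,\Pi)$ and $(b',\Pi')$ with $\Pi'\subseteq\Pi$. Its worst-case regret is given by \eqref{eq:regret} with $x(b,\Pi)$ in place of $U(\alpha,b,\Pi)$.

The \emph{quota mechanism} with quota $q$ selects a reported experiment that maximizes $W(q,\cdot)$ and then applies $\alpha_q$. It is incentive compatible, because $p$ is constant and no misreport raises $x$. By \eqref{eq:upper}, its worst-case regret is at most $r_\gamma(q)$.

\begin{theorem}[Optimality Among Mechanisms; BGL, Theorem 2]\label{thm:general}
\,\\
For every $\gamma\in[0,1)$, the quota mechanism with quota $q^*_\gamma$ minimizes worst-case regret over all incentive compatible mechanisms.
\end{theorem}

A sender with two experiments may now reach many action distributions by varying her reported bias. We therefore separate $q$ from a convex set instead of from a point. BGL's proof of this extension also uses separation, in combination with their Lemma 3.

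\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an incentive compatible mechanism and put $q=p(0,\{\lpi\})$. Take any $\pi\succeq\lpi$ and any $t>W(q,\pi)$. The set
\[
K=\{q'\in\Delta A: W(q',\pi)\ge t\}
\]
does not contain $q$. It is compact by Lemma~\ref{lem:exist}, and convex because plans can be mixed. By strict separation and rescaling, there is $b\in\mathbb{R}^A$ such that
\[
b\cdot(q-q')>\max u-\min u\qquad\text{for all }q'\in K.
\]
(Any $b$ will do if $K$ is empty.) Let $\Pi=\{\lpi,\pi\}$. If $p(b,\Pi)$ were in $K$, type $(b,\Pi)$ would gain strictly by reporting $(0,\{\lpi\})$. So $p(b,\Pi)\notin K$. Whichever experiment the mechanism selects, \eqref{eq:blackwell} then gives
\[
x(b,\Pi)\le W\big(p(b,\Pi),\pi\big)<t .
\]
The worst-case regret is therefore at least $\gamma\,u^*(\pi)-(1-\gamma)\,t$. Letting $t\downarrow W(q,\pi)$ and taking the supremum over $\pi$ shows that it is at least $r_\gamma(q)\ge r_\gamma(q^*_\gamma)$.
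\end{proof}

\section{Conclusion}

Every decision rule contains an implicit quota, namely its action distribution at the least informative experiment. Inequality \eqref{eq:key} shows that an adversary can hold the receiver to this quota, so he loses nothing in the worst case by adopting it explicitly. The worst-case experiments of the optimal quota remain important for computing that quota, as in BGL's analysis of binary actions, but the proof of optimality does not require them.

\appendix

\section{Proof of the Auxiliary Result}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $M$ be the set of probability measures $F$ on $\Delta\Omega\times A$ with $\int\mu\dd F=\rho$. In the weak topology, $M$ is compact and metrizable. The marginals $\pi_F\in\Sigma$ and $q_F\in\Delta A$ and the payoff $w(F)=\int u(a,\mu)\dd F$ are continuous in $F$. An experiment and a plan together define an element of $M$, and every element arises in this way, by conditioning on $\mu$. Thus
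\[
W(q,\pi)=\max\{w(F):F\in M,\ q_F=q,\ \pi_F=\pi\},
\]
where the maximum is attained because the constraint set is compact and contains $\pi\otimes q$. It follows that $\{W\ge t\}$ is the image of the compact set $\{w\ge t\}$ under the continuous map $F\mapsto(q_F,\pi_F)$. It is therefore closed for every $t$, and $W$ is upper semicontinuous.

A quota rule is obtained by choosing a maximizing plan for each $\pi$. It remains only to meet the convention that decision rules be jointly Borel in $(\pi,\mu)$, a point that BGL leave implicit. Two textbook facts do this \citep[Proposition 7.33 and Corollary 7.27.1]{BS}. Let $X$, $Y$, and $Z$ be compact metrizable spaces.
\begin{itemize}
\item[(a)] If $C\subseteq X\times Y$ is closed with nonempty sections $C_x$, and $f:Y\to\mathbb{R}$ is continuous, then there is a Borel map that sends each $x$ to a maximizer of $f$ on $C_x$.
\item[(b)] If $x\mapsto F_x\in\Delta(Y\times Z)$ is Borel on $X$, then there is a Borel map $k:X\times Y\to\Delta Z$ such that, for each $x$, $k(x,\cdot)$ is a conditional distribution of $z$ given $y$ under $F_x$.
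\end{itemize}
Apply (a) with $C=\{(\pi,F)\in\Sigma\times M:\pi_F=\pi,\ q_F=q\}$ and $f=w$ to get a Borel family of maximizers $F_\pi$. Applying (b) to this family gives the quota rule $\alpha_q=k$.
\end{proof}

\end{document}
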